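\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dH}{d_{\mathbb{H}}}
\newcommand{\nb}{\overline{n}}
\newcommand{\mb}{\overline{m}}
\newcommand{\ub}{\overline{u}}
\newcommand{\vb}{\overline{v}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\begin{document}

\title[Interlaced concentration in sums of Banach spaces]{A short proof of the stability of interlaced concentration under sums of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fovelle proved that the concentration property HIC$_{p,d}$ for maps on Hamming graphs passes to sums of Banach spaces along a reflexive $p$-convex basis. We give a short proof, which uses only Ramsey's theorem, one weakly convergent sequence and one application of $p$-convexity. It also lowers the constant from $\lambda+2+\varepsilon$ to $\max(\lambda,2^{1/p})+\varepsilon$, where $2^{1/p}$ is best possible.
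\end{abstract}

\maketitle

\section{Introduction}

Concentration on infinite Hamming graphs goes back to the 2008 paper of Kalton and Randrianarivony \cite{KR}. They showed that a Lipschitz map from such a graph into a reflexive asymptotically uniformly smooth space has small oscillation on some copy of the graph, and they used this to rule out coarse Lipschitz embeddings. Lancien and Raja \cite{LR} obtained a version for quasi-reflexive spaces, in which only interlaced pairs of vertices are compared, and Causey \cite{Causey} weakened their smoothness assumption. Fovelle \cite{Fov1} then found the first non-quasi-reflexive examples, by proving that a directional form of interlaced concentration, called HIC$_{p,d}$ (see Section~2), is stable under infinite sums.

The aim of this note is to give a simpler proof of her theorem. We obtain it in the following stronger form.

\begin{theorem}\label{main}
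Let $1<p<\infty$ and $\lambda>0$. Suppose that $E$ is a reflexive Banach space whose basis $(e_i)_{i\in\N}$ is normalized, $1$-unconditional and $p$-convex with constant $1$, and that each of the Banach spaces $X_i$, $i\in\N$, has property $\lambda$-HIC$_{p,d}$. Put $C=\max(\lambda,2^{1/p})$.

Then, for every $\varepsilon>0$, the space $X=\left(\sum_{i\in\N}X_i\right)_E$ has property $(C+\varepsilon)$-HIC$_{p,d}$. In particular, it has property $(\lambda+2+\varepsilon)$-HIC$_{p,d}$.
\end{theorem}

The last assertion is \cite[Theorem 1.1]{Fov1}. The proof given there cuts $X$ into a finite sum and a tail. The finite sum is treated by a separate stability result \cite[Proposition 3.1]{Fov1}. The tail is treated through the asymptotic smoothness of $E$ and a directional version of the Kalton--Randrianarivony theorem, whose proof is an induction on the dimension of the graph with iterated weak limits. Later, Fovelle \cite[Theorem 1.2]{Fov2} refined this scheme to reach the constant $\lambda+\varepsilon$ when $E=\ell_p$ and $\lambda\ge2$.

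Our proof needs neither the result on finite sums nor the Kalton--Randrianarivony theorem, and it involves no asymptotic smoothness and no induction on the dimension. Given an interlaced pair $(\nb,\mb)$, we bound $f(\nb)-f(\mb)$ coordinate by coordinate, up to a small error, by $C$ times a single vector of $E$. This vector is a discrete gradient of $f$ at $\nb$ and $\mb$, and the definition of $p$-convexity bounds its norm. On the first coordinates the comparison comes from the hypothesis on the $X_i$. On the others it comes from the fact that $f(\nb)$ almost vanishes between the entries of $\nb$ (Lemma~\ref{gap}).

We keep from \cite{Fov1} the passage from $X$ to $E$ by taking norms of coordinates, the special role of finitely many summands, and the use of Ramsey's theorem to stabilize their directional Lipschitz constants. Lemma~\ref{gap} is a relative of the block decomposition that Baudier, Lancien and Schlumprecht \cite[Proposition 4.1]{BLS} obtain by induction and a gliding hump argument.

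Section~2 contains the definitions and Section~3.1 the whole proof. Section~3.2, which the proof does not use, shows that $2^{1/p}$ cannot be lowered.

\section{Definitions and notation}

\subsection{Basic definitions}
Banach spaces are real, and may be finite-dimensional. Let $E$ have a normalized $1$-unconditional basis $(e_i)_{i\in\N}$. We write $u=\sum_i u(i)e_i$ for $u\in E$ and order $E$ coordinatewise, so that $0\le u\le v$ implies $\|u\|\le\|v\|$. The basis is \textit{$p$-convex with constant $1$} if, for all $u_1,\dots,u_r\in E$,
\[
\Big\|\sum_{i}\Big(\sum_{l=1}^r|u_l(i)|^p\Big)^{1/p}e_i\Big\|^p\le\sum_{l=1}^r\|u_l\|^p .
\]
The sum $X=\left(\sum_i X_i\right)_E$ consists of the sequences $x=(x(i))_{i\in\N}$, $x(i)\in X_i$, for which the series
\[
|x|=\sum_i\|x(i)\|\,e_i
\]
converges in $E$. The norm of $x$ is the norm of $|x|$.

Intervals are intervals of integers, and $(a,\infty]$ stands for $\{i\in\N;\ i>a\}$. For an interval $J$, we write $P_J$ for the projection onto the coordinates in $J$, both in $X$ and in $E$. Thus $|P_Jx|=P_J|x|$.

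\subsection{Hamming graphs}
For an infinite set $\M\subset\N$ and $k\in\N$, let $[\M]^k$ be the set of strictly increasing $k$-tuples $\nb=(n_1,\dots,n_k)$ from $\M$. The distance $\dH(\nb,\mb)$ is the number of indices $j$ with $n_j\ne m_j$. Its nonzero values lie between $1$ and $k$, so a map from $[\M]^k$ to a Banach space is Lipschitz exactly when it is bounded. The \textit{interlaced pairs} and the \textit{edges in direction $j$} are the following pairs of elements of $[\M]^k$:
\begin{align*}
I_k(\M)&=\{(\nb,\mb);\ n_1<m_1<n_2<m_2<\dots<n_k<m_k\},\\
H_j(\M)&=\{(\nb,\mb);\ n_j<m_j\text{ and }n_l=m_l\text{ for }l\ne j\}.
\end{align*}
The map $(\nb,\mb)\mapsto\nb\cup\mb$ identifies $H_j(\M)$ with $[\M]^{k+1}$.

\subsection{The concentration property}
We first state our combinatorial tool.

\begin{theorem}[Ramsey \cite{Ramsey}]
If $\M\subset\N$ is infinite and $[\M]^r$ is colored with finitely many colors, then $[\LL]^r$ is monochromatic for some infinite $\LL\subset\M$.
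\end{theorem}

In particular, for every bounded real function on $[\M]^r$ and every $\eta>0$, there is an infinite $\LL\subset\M$ such that the function varies by at most $\eta$ on $[\LL]^r$.

\begin{definition}[\cite{Fov1}]
A Banach space $Y$ has \textit{property $\lambda$-HIC$_{p,d}$} if, whenever $k\in\N$ and $f:[\N]^k\to Y$ is Lipschitz, some infinite $\LL\subset\N$ satisfies
\[
\|f(\nb)-f(\mb)\|\le\lambda\Big(\sum_{j=1}^k\Lip_j(f)^p\Big)^{1/p}\qquad\text{for all }(\nb,\mb)\in I_k(\LL).
\]
Here $\Lip_j(f)=\sup\{\|f(\ub)-f(\vb)\|;\ (\ub,\vb)\in H_j(\N)\}$.
\end{definition}

By relabeling, $\N$ may be replaced by any infinite $\M\subset\N$ in the domain of $f$, in the inclusion $\LL\subset\N$ and in $H_j(\N)$.

\section{Stability under sums}

\subsection{Proof of the theorem}
Let $E$ and $X$ be as in Theorem~\ref{main}. Reflexivity is used only in the following lemma.

\begin{lemma}\label{gap}
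Let $f:[\N]^k\to X$ be bounded and let $\delta>0$. There is an infinite $\M\subset\N$ such that
\begin{equation}\label{eq:gap}
\|P_{(a,b]}f(\nb)\|\le\delta
\end{equation}
whenever $a<b$ are in $\M\cup\{\infty\}$ and $\nb\in[\M]^k$ has no entry in $[a,b]$.
\end{lemma}

\begin{proof}
It suffices to treat finite $b$, since we can then let $b\to\infty$ in $\M$. Say that a triple $(\nb,a,b)$ with $a<b$ has \textit{type} $j\in\{0,\dots,k\}$ if $j$ entries of $\nb$ are smaller than $a$ and the others are larger than $b$. The triples of a given type are identified with $[\N]^{k+2}$. So Ramsey's theorem gives an infinite $\M$ such that, for each $j$, \eqref{eq:gap} holds either for all triples of type $j$ from $\M$ or for none of them.

Suppose that the second case occurs for some $j$. For $r\in\N$, form $\nb^{(r)}\in[\M]^k$ from the first $j$ elements of $\M$ and $k-j$ further elements larger than $r$. By reflexivity, a subsequence of $(|f(\nb^{(r)})|)_r$ converges weakly, hence coordinatewise, to some $u\in E$. If $a<b$ are elements of $\M$ beyond the first $j$, then $(\nb^{(r)},a,b)$ has type $j$ for all $r\ge b$, and therefore $\|P_{(a,b]}u\|\ge\delta$. This contradicts the convergence of $\sum_iu(i)e_i$.
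\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:[\N]^k\to X$ be Lipschitz, with components $f_i:[\N]^k\to X_i$, and put $A=\big(\sum_{j=1}^k\Lip_j(f)^p\big)^{1/p}$. We may assume that $A>0$, because the two members of an interlaced pair are joined by a path of edges. Define $\delta>0$ by $(\lambda+4)k\delta=\varepsilon A$.

\medskip\noindent
$\bullet$ \textit{Choice of the infinite set.}
Take $\M$ from Lemma~\ref{gap} and let $N=\min\M$. Let $\LL$ consist of the second, fourth, sixth, \dots\ elements of $\M$. By Ramsey's theorem, after shrinking $\LL$, there are numbers $\beta_{i,j}\ge0$, for $i\le N$ and $j\le k$, such that
\begin{equation}\label{eq:edges}
\beta_{i,j}\le\|f_i(\ub)-f_i(\vb)\|\le\beta_{i,j}+\frac{\delta}{N}\qquad\text{for all }(\ub,\vb)\in H_j(\LL).
\end{equation}
We shrink $\LL$ again by applying property $\lambda$-HIC$_{p,d}$ to $f_1,\dots,f_N$ in turn. Then, for all $i\le N$ and $(\nb,\mb)\in I_k(\LL)$,
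\begin{equation}\label{eq:head}
\|f_i(\nb)-f_i(\mb)\|\le\lambda\Big(\sum_{j=1}^k\beta_{i,j}^p\Big)^{1/p}+\frac{\lambda k\delta}{N}.
\end{equation}

\medskip\noindent
$\bullet$ \textit{The estimate.}
Fix $(\nb,\mb)\in I_k(\LL)$. Exchanging the $j$-th entries of $\nb$ and $\mb$ turns $\nb$ into a tuple $\nb^j$ and $\mb$ into a tuple $\mb^j$. By interlacing, both $(\nb,\nb^j)$ and $(\mb^j,\mb)$ belong to $H_j(\LL)$. Put
\[
x=f(\nb)-f(\mb),\qquad y_j=f(\nb)-f(\nb^j),\qquad z_j=f(\mb^j)-f(\mb),
\]
and define the gradient $g\in E$ by
\[
g(i)=\Big(\sum_{j=1}^k\frac{\|y_j(i)\|^p+\|z_j(i)\|^p}{2}\Big)^{1/p}.
\]
Since $\|y_j\|,\|z_j\|\le\Lip_j(f)$, the $p$-convexity of the basis gives $\|g\|\le A$. We now compare $|x|$ with $Cg$.

For $i\le N$, both $\|y_j(i)\|$ and $\|z_j(i)\|$ are at least $\beta_{i,j}$ by \eqref{eq:edges}. Hence \eqref{eq:head} gives
\[
\|x(i)\|\le\lambda g(i)+\frac{\lambda k\delta}{N}.
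\]

For the coordinates $i>N$, use the elements of $\M$ that were skipped to choose $a_j,b_j\in\M\cup\{\infty\}$ with
\[
N=a_0<n_1<b_1<m_1<a_1<\dots<a_{k-1}<n_k<b_k<m_k<a_k=\infty .
\]
We have $x-y_j=f(\nb^j)-f(\mb)$, and neither $\nb^j$ nor $\mb$ has an entry in $[a_{j-1},b_j]$. Likewise $x-z_j=f(\nb)-f(\mb^j)$, and neither $\nb$ nor $\mb^j$ has an entry in $[b_j,a_j]$. By Lemma~\ref{gap}, the vector
\[
w_j=P_{(a_{j-1},b_j]}|x-y_j|+P_{(b_j,a_j]}|x-z_j|
\]
has norm at most $4\delta$. These $2k$ half-open intervals partition $(N,\infty]$, and $|y_j|,|z_j|\le2^{1/p}g$. So, for $i>N$, the triangle inequality in $X_i$ gives
\[
\|x(i)\|\le2^{1/p}g(i)+\sum_{j=1}^kw_j(i).
\]

Altogether,
\[
|x|\le Cg+\frac{\lambda k\delta}{N}\sum_{i=1}^Ne_i+\sum_{j=1}^kw_j .
\]
Taking norms, we get $\|f(\nb)-f(\mb)\|\le CA+(\lambda+4)k\delta=(C+\varepsilon)A$.
\end{proof}

\subsection{A related question}
Problem~2 of \cite{Fov1} asks whether the sum $X$ always has property $(\lambda+\varepsilon)$-HIC$_{p,d}$. By Theorem~\ref{main}, it does when $\lambda\ge2^{1/p}$. The following example shows that this threshold is the right one.

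\begin{prop}\label{sharp}
Let $1<p<\infty$ and $0<\mu<2^{1/p}$. There is a space $E$ as in Theorem~\ref{main} such that no $E$-sum of nonzero Banach spaces has property $\mu$-HIC$_{p,d}$.
\end{prop}

\begin{proof}
Every such sum contains $E$ isometrically, so it suffices that $E$ fail the property. Fix $k\ge2$ and $q\in[p,\infty)$. Split $[\N]^k$ into the finite levels $\Gamma_t=\{\ub;\ u_k=t\}$, $t\ge k$. Let $\|\cdot\|_0$ be the norm of $\big(\sum_t\ell_\infty(\Gamma_t)\big)_{\ell_q}$, and let $E$ be this reflexive space with the equivalent norm
\[
\|x\|=\max\Big\{\|x\|_0,\ \sup_{(\ub,\vb)\in I_k(\N)}\big(|x(\ub)|^p+|x(\vb)|^p\big)^{1/p}\Big\}.
\]
The unit vectors form a normalized $1$-unconditional basis. It is $p$-convex with constant $1$, because each seminorm in the formula satisfies the $p$-convexity inequality. Define $f:[\N]^k\to E$ by
\[
f(\nb)(\ub)=\frac{\#\{l<k;\ u_l=n_l\}}{k-1}\quad\text{if }u_k=n_k,\qquad f(\nb)(\ub)=0\quad\text{otherwise},
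\]
and consider $x=f(\nb)-f(\mb)$ in three cases.

\noindent$\bullet$ If $(\nb,\mb)\in H_j(\N)$ with $j<k$, then $x$ is supported on one level and its coordinates are at most $1/(k-1)$ in absolute value. No level contains both members of an interlaced pair, so $\|x\|\le1/(k-1)$.

\noindent$\bullet$ If $(\nb,\mb)\in H_k(\N)$, then $\|x\|_0=2^{1/q}$. For $(\ub,\vb)\in I_k(\N)$ and $l<k$, at most one of $u_l,v_l$ equals $n_l=m_l$, so $|x(\ub)|+|x(\vb)|\le1$. Hence $\|x\|=2^{1/q}$.

\noindent$\bullet$ If $(\nb,\mb)\in I_k(\N)$, then $x(\nb)=1$ and $x(\mb)=-1$, so $\|x\|\ge2^{1/p}$.

Property $\mu$-HIC$_{p,d}$ would therefore give $2\le\mu^p\big((k-1)^{1-p}+2^{p/q}\big)$, which is false for large $k$ and $q$.
\end{proof}

\begin{rmk}
By Ramsey's theorem, $\R$ has property $1$-HIC$_{r,d}$ for every $r\in(1,\infty)$. Theorem~\ref{main} then shows that $\ell_r$ has property $(2^{1/r}+\varepsilon)$-HIC$_{r,d}$. Given $\lambda>1$, it follows that $\ell_r$ has property $\lambda$-HIC$_{p,d}$ for all large $r\ge p$. Taking $X_i=\ell_r$ and $E$ from Proposition~\ref{sharp}, we see that the answer to Problem~2 of \cite{Fov1} is negative for $1<\lambda<2^{1/p}$, even with infinite-dimensional summands.
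\end{rmk}

\end{document}
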